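\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bz}{\bar\zeta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Tagged particles with infinite-variance jumps]{Limit laws of a tagged particle in exclusion\\ with infinite-variance jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a tagged particle in the exclusion process on $\Z^d$, in equilibrium at density $\rho\in(0,1)$, when the jump law $p$ has infinite variance. No symmetry, moment or tail regularity is assumed. We prove that, under any centering and scaling, its position converges in law if and only if the position of the free walk with rates $(1-\rho)p$ does. The limits then agree, and the paths converge to the corresponding L\'evy process. For asymmetric tails $|z|^{-1-\alpha}$ in $d=1$, this settles the range $3/2\le\alpha\le2$ left open by Zhao, and there the limit holds for almost every initial configuration.

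The main estimate concerns the occupation time of a site seen from the tagged particle. For every jump law except the one-dimensional nearest-neighbor ones, its fluctuations are governed by the Green function of the walk with rates $(1-\rho)p(z)+p(-z)$.
\end{abstract}

\maketitle

\section{Introduction}

In the exclusion process on $\Z^d$, each particle attempts jumps at rate one, with displacements drawn from a probability $p$. An attempt succeeds only if the target site is empty \cite{Sp,Li}. The Bernoulli product measures are invariant. We fix a density $\rho\in(0,1)$, start from the Bernoulli measure conditioned to have a particle at the origin, and write $X_t$ for the position of that particle.

A target site is empty with probability $1-\rho$. The simplest guess is therefore that $X$ behaves like the continuous-time random walk $Y$ with jump rates $(1-\rho)p$. When $p$ has finite variance, this guess gives the right velocity but in general the wrong fluctuations, because the particle keeps meeting an environment that it has already disturbed. What happens when the variance is infinite? We show that the guess is then exact at the level of limit laws, for every $p$ and in every dimension.

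\subsection{Connection with occupation times}
Let $\zeta_t(z)$ be the occupation variable at $X_t+z$. If $p$ has a finite mean $m$, then
\begin{equation}\label{decomp}
X_t-(1-\rho)mt=M_t-\sum_z z\,p(z)\int_0^t(\zeta_r(z)-\rho)\,dr,
\end{equation}
where $M$ is a martingale. The memory of the tagged particle is carried by the last term, a weighted sum of occupation times in its own frame. To identify the limit of $X$ with that of $Y$, one must show that this term is negligible on the scale of $Y$.

\subsection{Finite-range models}
Saada \cite{Sa} proved the law of large numbers. Gaussian limits were found by Arratia \cite{A} and Kipnis \cite{K} for nearest-neighbor jumps in $d=1$, by Kipnis and Varadhan \cite{KV} for the other symmetric laws, by Varadhan \cite{V} for mean-zero laws, and by Sethuraman, Varadhan and Yau \cite{SVY} in $d\ge3$. For laws with a drift in $d\le2$, Sethuraman \cite{S} obtained diffusive variance bounds from variational inequalities for resolvent norms.

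\subsection{Long-range models}
Now let $p(z)$ be homogeneous of order $|z|^{-d-\alpha}$. For symmetric $p$ and $\alpha<2$, Jara \cite{J} proved that $X$ has an $\alpha$-stable limit. Zhao \cite{Z} treated asymmetric kernels. He proved the invariance principle when $d\ge2$ and $\alpha\le2$, and when $d=1$ and $\alpha<3/2$. He left the case
\[
d=1,\qquad 3/2\le\alpha\le2
\]
as an open problem.

The threshold has a simple origin. In $d=1$, for $1<\alpha<2$, an estimate that uses only the symmetric part of the generator bounds the variance of an occupation time by $Ct^{2-1/\alpha}$ \cite{BGS}. This is $o(t^{2/\alpha})$ exactly when $\alpha<3/2$. The same value is a true transition point for density fluctuations, where a nonlinear term appears \cite{GJ}.

\subsection{General jump laws and main results}
The tagged particle does not feel this transition. Theorem \ref{main} states that, whenever $p$ has infinite variance, $X$ and $Y$ have the same limit laws along the same sequences of times, centerings and scalings. This covers all stable domains of attraction, the infinite-variance part of the Gaussian one, and the domains of partial attraction. Matrix normalizations are also treated. Theorem \ref{quenched} gives stable limits for almost every initial configuration. Corollary \ref{zhao} answers Zhao's question.

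These results rest on Theorem \ref{occ}, which compares occupation times in the tagged frame with the Green function of the walk $W$ with rates
\begin{equation}\label{qrates}
q(z)=(1-\rho)p(z)+p(-z).
\end{equation}
Informally, $W$ is a second-class particle seen from the tagged one, with all occupation variables in the rates replaced by $\rho$. If $p$ has mean $m\neq0$, then $W$ has velocity $-\rho m$ and is transient, at every density.

To prove the comparison we apply the generator to the linear function of the configuration whose coefficients are the Green function of $W$. The result has two quadratic parts, one from the jumps of the other particles and one from the jumps of the tagged particle. Their singular contributions cancel exactly. What remains is bounded by the Cauchy--Schwarz inequality, which is why no regularity of $p$ is needed.

Several tools come from earlier work. The comparison of exclusion norms with free-particle norms goes back to \cite{LY,B}. Its long-range version, and the use of linear test functions to bound long-range resolvents, are in \cite{BGS}. We prove the version that we need, on the lattice with the origin removed. Resolvent bounds that exploit the drift in the tagged frame appear in \cite{S}. The forward--backward martingale argument is that of \cite{SVY,KLO}, and exponential martingales are used as in \cite{J,Z}.

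\subsubsection{Notation and plan of the article}
We write $\Z^d_*=\Z^d\setminus\{0\}$. For functions on $\Z^d$ or $(\Z^d)^2$, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ are the $\ell^2$ inner product and norm. For a matrix, $\|\cdot\|$ is the operator norm. For random variables, $\|\cdot\|_k$ is the $L^k$ norm. Constants $C,c>0$ may change from line to line. They may depend on $p$, $\rho$, a reference site $e$, a moment exponent $k$ and the dimensions, but not on time, on the resolvent parameter or on the normalization.

Section \ref{results} states the results and Section \ref{tools} collects the tools. Section \ref{occsec} treats occupation times, and Section \ref{limsec} the scaling limits. A random walk estimate is proved in Appendix \ref{app}.

\section{Definitions and main results}\label{results}

Let $p$ be a probability on $\Z^d$ with $p(0)=0$, and put $p^*(z)=p(-z)$ and $s=(p+p^*)/2$. Throughout we assume:
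\begin{itemize}
\item[(A)] The support of $p$ generates the group $\Z^d$, and it is not the case that $d=1$ and $p(1)+p(-1)=1$.
\end{itemize}
The first condition only fixes the lattice on which the tagged particle moves. The second is automatic when the variance is infinite.

The environment $\zeta_t\in\{0,1\}^{\Z^d_*}$ seen from the tagged particle is a Markov process. Its generator is $\cL=\cL_{\rm ex}+\cL_{\rm tg}$, where
\begin{align*}
\cL_{\rm ex}F(\zeta)&=\sum_{x,y\in\Z^d_*}p(y-x)\zeta(x)(1-\zeta(y))\,\nabla_{x,y}F(\zeta),\\
\cL_{\rm tg}F(\zeta)&=\sum_{z\in\Z^d_*}p(z)(1-\zeta(z))\,[F(\theta_z\zeta)-F(\zeta)].
\end{align*}
Here $\nabla_{x,y}F(\zeta)=F(\zeta^{x,y})-F(\zeta)$, and $\zeta^{x,y}$ is $\zeta$ with the values at $x$ and $y$ exchanged. Also $(\theta_z\zeta)(x)=\zeta(x+z)$ for $x\ne-z$, and $(\theta_z\zeta)(-z)=\zeta(z)$.

We use the following standard facts; see \cite[Ch.~I, VIII]{Li} and \cite[Ch.~6]{KLO}. Local functions form a core. This needs no moment condition, since $\cL_{\rm tg}$ is a bounded perturbation of an exclusion generator. The Bernoulli measure $\nu$ of density $\rho$ on $\{0,1\}^{\Z^d_*}$ is invariant. The adjoint $\cL^*$ in $L^2(\nu)$ is the generator built from $p^*$, so the stationary process reversed in time is the environment process for $p^*$. Finally, $X_0=0$, and $X$ jumps by $z$ with intensity $p(z)(1-\zeta_{t-}(z))$.

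We write $\PP$ and $\PP_\zeta$ for the laws starting from $\nu$ and from $\zeta$, and $\bz(x)=\zeta(x)-\rho$. The walks $Y$ and $W$ start at the origin and have rates $(1-\rho)p$ and $q$. Convergence of paths refers to the Skorokhod $J_1$ topology on $[0,\infty)$.

\subsection{Scaling limits}

\begin{theorem}\label{main}
Suppose $\sum_z|z|^2p(z)=\infty$. Let $t_n\to\infty$, let $A_n=a_n^{-1}I$ with $a_n>0$, let $b_n\in\R^d$, and let $\pi$ be a probability on $\R^d$. The following are equivalent.
\begin{enumerate}
\item[(i)] $A_nY_{t_n}-b_n$ converges in law to $\pi$.
\item[(ii)] Under $\PP$, $A_nX_{t_n}-b_n$ converges in law to $\pi$.
\item[(iii)] The law $\pi$ is infinitely divisible and, under $\PP$, the process $(A_nX_{t_n\tau}-b_n\tau)_{\tau\ge0}$ converges in law to the L\'evy process with law $\pi$ at time $1$.
\end{enumerate}
The equivalence also holds for arbitrary $d'\times d$ matrices $A_n$, with $b_n$ and $\pi$ in $\R^{d'}$, provided that either $\sum_z(w\cdot z)^2p(z)=\infty$ for every $w\ne0$, or $\sqrt{t_n}\|A_n\|\to0$.
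\end{theorem}

\begin{theorem}\label{quenched}
Suppose that $(Y_t-b(t))/a(t)$ converges in law to an $\alpha$-stable law $\pi$ as $t\to\infty$, where $0<\alpha\le2$ and $a(\cdot)$ is regularly varying with index $1/\alpha$. If $\alpha=2$, suppose also that $a(t)\ge t^{1/2}(\log t)^\delta$ for some $\delta>0$ and all large $t$. Then, for $\nu$-almost every $\zeta$, the process
\[
Z^t_\tau=\frac{X_{t\tau}-b(t)\tau}{a(t)},\qquad \tau\ge0,
\]
converges in law under $\PP_\zeta$ to the L\'evy process with law $\pi$ at time $1$.
\end{theorem}

\begin{corollary}\label{zhao}
Let $d=1$ and $1<\alpha\le2$. Suppose $z^{1+\alpha}p(\pm z)\to c_\pm$ as $z\to+\infty$, with $c_++c_->0$, and let $m=\sum_z zp(z)$. The following limits hold under $\PP$, and under $\PP_\zeta$ for $\nu$-almost every $\zeta$.
\begin{itemize}
\item If $\alpha<2$, then $t^{-1/\alpha}(X_{t\tau}-(1-\rho)mt\tau)$ converges to the mean-zero $\alpha$-stable process with L\'evy measure
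\[
(1-\rho)(c_+\mathbf 1_{x>0}+c_-\mathbf 1_{x<0})|x|^{-1-\alpha}dx.
\]
\item If $\alpha=2$, then $(t\log t)^{-1/2}(X_{t\tau}-(1-\rho)mt\tau)$ converges to Brownian motion with variance $(1-\rho)(c_++c_-)/2$ per unit time.
\end{itemize}
\end{corollary}

Up to a constant change of time, the one-dimensional kernel of \cite{Z} is of this form with $c_-=0$.

\begin{remark}
Infinite variance is essential in Theorem \ref{main}. With finite variance, the last term of \eqref{decomp} can have the same order as $M$ and change the covariance \cite{KV}. We prove no limit theorem in that case. Our estimates do give $\E\sup_{r\le t}|X_r-(1-\rho)mr|^2\le Ct$ for every finite-variance law satisfying (A); see Remark \ref{finvar}.
\end{remark}

\subsection{Occupation times}
Fix any $e\in\Z^d_*$ and define
\[
\Gamma_t=\int_0^t\bz_r(e)\,dr,\qquad g(\lambda)=\int_0^\infty e^{-\lambda r}P(W_r=0)\,dr.
\]

\begin{theorem}\label{occ}
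Let $p$ be any law satisfying (A). For all $k\ge2$ and $t>0$,
\begin{equation}\label{occupper}
\Big\|\sup_{r\le t}|\Gamma_r|\Big\|_k\le C\sqrt{t\,g(1/t)}.
\end{equation}
For all $0<\lambda\le1$,
\begin{equation}\label{occlap}
c\,\lambda^{-2}g(\lambda)\le\int_0^\infty e^{-\lambda t}\,\E\Gamma_t^2\,dt\le C\lambda^{-2}g(\lambda).
\end{equation}
In particular, $\E\Gamma_t^2=O(t)$ if and only if $W$ is transient.
\end{theorem}

\section{Tools}\label{tools}

\subsection{Resolvent norms}
For $F\in L^2(\nu)$ and $x,y\in\Z^d_*$, let $D_{x,y}(F)=\|\nabla_{x,y}F\|_2^2$. We set $D_{x,y}=0$ if $x$ or $y$ is the origin. Define
\[
\cS F=\frac12\sum_{x,y\in\Z^d_*}s(y-x)\nabla_{x,y}F,\qquad
\cD(F)=\frac14\sum_{x,y}s(y-x)D_{x,y}(F).
\]
The first formula is for local $F$, and $\cS$ is the average of the operators $\cL_{\rm ex}$ built from $p$ and $p^*$. For local $F$ we have $\la F,-\cS F\ra_\nu=\cD(F)$. Dropping the jumps of the tagged particle from the Dirichlet form gives
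\begin{equation}\label{dirichlet}
\cD(F)\le\la F,-\cL F\ra_\nu.
\end{equation}
By the core property and Fatou's lemma, \eqref{dirichlet} holds on the whole domain of $\cL$. For $\lambda>0$, let
\[
\|F\|_{1,\lambda}^2=\lambda\|F\|_2^2+\cD(F),\qquad
\|V\|_{-1,\lambda}=\sup\{|\la V,F\ra_\nu|:\ F\in L^2(\nu),\ \|F\|_{1,\lambda}\le1\}.
\]
The second norm is nonincreasing in $\lambda$. Both norms are unchanged when $p$ is replaced by $p^*$.

\subsection{Moment bounds for polynomials}
Let $\cP$ be the closed span in $L^2(\nu)$ of $1$, the $\bz(x)$, and the $\bz(x)\bz(y)$ with $x\ne y$. Hypercontractivity \cite[Theorem 10.21]{O} gives
\begin{equation}\label{hyper}
\|H\|_k\le C\|H\|_2,\qquad H\in\cP,\ k\ge2.
\end{equation}
Exchanges preserve $\cP$. On coefficients, $\cS$ acts as the generator of at most two symmetric exclusion particles. Hence $\cS$ extends to a bounded self-adjoint operator on $\cP$, and $\la H,-\cS H\ra_\nu=\cD(H)$ for all $H\in\cP$.

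We use two more general inequalities. The first is dyadic chaining. Let $I$ be a continuous process with stationary increments and $I_0=0$, and let $k>2$. If $\|I_r\|_k\le B\sqrt r$ for all $r\le t$, then
\begin{equation}\label{chain}
\Big\|\sup_{r\le t}|I_r|\Big\|_k\le\sum_{j\ge0}2^{j/k}B\sqrt{2^{-j}t}\le CB\sqrt t.
\end{equation}
The second is the Burkholder--Rosenthal inequality \cite{Bu,MR}. For a purely discontinuous martingale with $M_0=0$ and $k\ge2$,
\[
\E|M_t|^k\le C\Big(\E\la M\ra_t^{k/2}+\E\sum_{r\le t}|\Delta M_r|^k\Big).
\]

\begin{lemma}\label{mart}
Let $M$ be a compensated sum over transitions of the stationary environment process. Suppose transitions of type $j$ occur at rate at most $c_j$ and contribute $\Delta_j(\zeta_{r-})$. If $\sum_jc_j\|\Delta_j\|_k^2\le B^2$ and $\sup_j\|\Delta_j\|_k\le B\sqrt t$, then $\|M_t\|_k\le CB\sqrt t$.
\end{lemma}

\begin{proof}
Stationarity and Minkowski's inequality give $\|\la M\ra_t\|_{k/2}\le tB^2$. Also
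\[
\E\sum_{r\le t}|\Delta M_r|^k\le t\sum_jc_j\|\Delta_j\|_k^k\le(B\sqrt t)^k.\qedhere
\]
\end{proof}

\begin{lemma}\label{poly}
For $V\in\cP$, $k\ge2$ and $t>0$,
\[
\Big\|\sup_{r\le t}\Big|\int_0^rV(\zeta_{r'})\,dr'\Big|\Big\|_k\le C\sqrt t\,\|V\|_{-1,1/t}.
\]
\end{lemma}

\begin{proof}
We may take $k>2$. By \eqref{chain} and monotonicity in $\lambda$, it suffices to bound the integral at time $t$, for every $t$. Put $\lambda=1/t$ and $H=(\lambda-\cS)^{-1}V\in\cP$. Since $\|H\|_{1,\lambda}^2=\la V,H\ra_\nu$, we have $\|H\|_{1,\lambda}\le\|V\|_{-1,\lambda}$. By \eqref{hyper},
\[
\Big\|\int_0^t\lambda H(\zeta_r)\,dr\Big\|_k\le C\|H\|_2\le C\sqrt t\,\|H\|_{1,\lambda}.
\]
It remains to prove the same bound for $\int_0^t\cS H(\zeta_r)dr$. Both sides are continuous in $H\in\cP$, so we may assume that $H$ is local.

Let $J_t$ be the sum of the increments of $H(\zeta_\cdot)$ at the exchanges in $(0,t]$. It is a function of the path of $\zeta$. Indeed, an exchange alters two coordinates, whereas almost surely every jump of the tagged particle alters infinitely many. The process $M_t=J_t-\int_0^t\cL_{\rm ex}H(\zeta_r)dr$ is a martingale. Let $M_t^*$ be the same quantity for the path reversed on $[0,t]$, with $p^*$ in place of $p$. Reversal changes the sign of $J_t$, so
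\[
M_t+M_t^*=-2\int_0^t\cS H(\zeta_r)\,dr.
\]
By \eqref{hyper}, $\sum_{x,y}p(y-x)\|\nabla_{x,y}H\|_k^2\le C\cD(H)$ and $\|\nabla_{x,y}H\|_k\le C\|H\|_2$. Lemma \ref{mart} therefore applies to both martingales with $B=C\|H\|_{1,\lambda}$.
\end{proof}

\subsection{Comparison with free particles}
We first check that removing the origin does not obstruct transport.

\begin{lemma}\label{path}
For each $w\in\Z^d$ there is $C_w$ such that $\sum_xD_{x,x+w}(F)\le C_w\cD(F)$ for all $F\in L^2(\nu)$.
\end{lemma}

\begin{proof}
Join $x$ and $y$ when $s(y-x)>0$. This graph on $\Z^d$ is connected, and it stays connected when $0$ is removed. Indeed, two distinct neighbors $z,z'$ of $0$ with $z'\ne-z$ are joined through $z+z'$. If $z'=-z$, then (A) provides a third neighbor, which is joined to both in this way.

If $x_0,\dots,x_j$ is a self-avoiding path in $\Z^d_*$, the exchange of $x_0$ and $x_j$ is a product of exchanges along the path, each used at most twice. Exchanges preserve $\nu$, so
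\[
D_{x_0,x_j}(F)^{1/2}\le2\sum_{i=1}^jD_{x_{i-1},x_i}(F)^{1/2}.
\]
Fix a self-avoiding path from $0$ to $w$. Its translate by $x$ avoids the origin for all but finitely many $x$. For the remaining $x$ with $x,x+w\ne0$, choose any self-avoiding path in $\Z^d_*$. These paths have bounded length and use each edge a bounded number of times, and $s$ is bounded below on their steps. Summing proves the lemma.
\end{proof}

For $u:\Z^d\to\R$, let $\partial_zu(x)=u(x+z)-u(x)$ and
\[
\cE(u)=\frac12\sum_zs(z)\|\partial_zu\|^2=\frac12\sum_zp(z)\|\partial_zu\|^2.
\]
For $v:(\Z^d)^2\to\R$, let $\cE(v)$ be the sum of these energies in the two variables:
\[
\cE(v)=\sum_y\cE(v(\cdot,y))+\sum_x\cE(v(x,\cdot)).
\]
In both cases put $\cE_\lambda(\cdot)=\lambda\|\cdot\|^2+\cE(\cdot)$. The admissible pairs of sites form the set
\[
\Lambda=\{(x,y):\ x\ne0,\ y\ne0,\ x\ne y\}.
\]

\begin{lemma}\label{ext}
Let $F\in L^2(\nu)$. Define $u(x)=\la F,\bz(x)\ra_\nu$ for $x\ne0$, and $u(0)=u(e)$. Define $v(x,y)=\la F,\bz(x)\bz(y)\ra_\nu$ on $\Lambda$. Then $v$ has an extension to $(\Z^d)^2$ such that
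\[
\|u\|^2+\|v\|^2\le C\|F\|_2^2,\qquad \cE(u)+\cE(v)\le C\cD(F).
\]
\end{lemma}

\begin{proof}
Let $x\ne x'$ be in $\Z^d_*$. Bessel's inequality, applied to $\nabla_{x,x'}F$ and the orthogonal functions $\bz(x)$ and $\bz(x)\bz(y)$, gives
\begin{equation}\label{bessel}
[u(x')-u(x)]^2+\sum_{y\notin\{0,x,x'\}}[v(x',y)-v(x,y)]^2\le D_{x,x'}(F).
\end{equation}
This controls all terms of $\cE(u)$ except those of the edges $\{0,z\}$. For $z\ne-e$ write
\[
u(z)-u(0)=[u(z)-u(z+e)]+[u(z+e)-u(e)].
\]
Square and sum with weights $s(z)$. The first bracket is controlled by Lemma \ref{path}, and the second directly by \eqref{bessel}. The term $z=-e$ is also controlled by Lemma \ref{path}. Hence $\cE(u)\le C\cD(F)$.

To extend $v$, let
\[
N(x,y)=\{(x+ie,y+je):\ 0\le i,j\le3\}\cap\Lambda.
\]
For any $x,y,z$ there is $(x',y')\in N(x,y)$ with $(x'+z,y')\in N(x+z,y)$. To find it, first choose $i$ so that $x+ie$ and $x+z+ie$ are nonzero. Then choose $j$ so that $y+je$ differs from these two points and from $0$. In particular $N(x,y)$ is nonempty. For $(x,y)\notin\Lambda$, let $v(x,y)$ be the value of $v$ at some point of $N(x,y)$. The bounds on $\|u\|$ and $\|v\|$ follow from Bessel's inequality, since each value is repeated a bounded number of times.

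Let $\omega(x,y)$ be the oscillation of $v$ on $N(x,y)$. Take two points $(x_1,y_1)$ and $(x_2,y_2)$ of $N(x,y)$. If $x_2\ne y_1$, they are linked in $\Lambda$ through $(x_2,y_1)$. If $x_2=y_1$, then $v(x_2,y_2)=v(y_2,y_1)$ by symmetry of $v$ on $\Lambda$, and
\[
y_2-x_1=(y_2-y_1)+(x_2-x_1).
\]
In either case, the two values differ by at most two increments of $v$ within $\Lambda$, each moving one variable by $je$ with $|j|\le6$. Each such increment arises from a bounded number of pairs $(x,y)$. By \eqref{bessel} and Lemma \ref{path},
\[
\sum_{x,y}\omega(x,y)^2\le C\sum_{|j|\le6}\sum_xD_{x,x+je}(F)\le C\cD(F).
\]
Finally, with $(x',y')$ as above,
\[
|v(x+z,y)-v(x,y)|\le\omega(x,y)+\omega(x+z,y)+|v(x'+z,y')-v(x',y')|.
\]
For fixed $z$, each $(x',y')$ is used at most $16$ times. Square, sum with weights $s(z)$, and apply \eqref{bessel}. The second variable is handled in the same way.
\end{proof}

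\section{Proof of results: Occupation times}\label{occsec}

\subsection{A linear test function}
Define bounded operators on $\ell^1(\Z^d)$ and $\ell^2(\Z^d)$ by
\[
P=\sum_zp(z)\partial_z,\qquad P^*=\sum_zp(z)\partial_{-z},\qquad S=\tfrac12(P+P^*).
\]
Then $\la u,-Su\ra=\cE(u)$ and $|\la u,Su'\ra|\le\cE(u)^{1/2}\cE(u')^{1/2}$. The generator of $W$ is
\begin{equation}\label{Q}
Q=(1-\rho)P+P^*=2S-\rho P.
\end{equation}
For $\lambda>0$, let
\[
\phi=(\lambda-Q)^{-1}\delta_0,\qquad G(\zeta)=\sum_{x\ne0}\phi(x)\bz(x).
\]
Thus $\phi(x)=\int_0^\infty e^{-\lambda r}P(x+W_r=0)dr$. This function is nonnegative and summable, and its maximum is $\phi(0)=g(\lambda)$. Pairing the equation for $\phi$ with $\phi$ gives $\lambda\|\phi\|^2+(2-\rho)\cE(\phi)=g(\lambda)$. Therefore
\begin{equation}\label{energy}
\cE_\lambda(\phi)\le g(\lambda).
\end{equation}

\begin{proposition}\label{key}
The function $G$ is in the domain of $\cL$, and $\cL G\in\cP$. For all $\lambda>0$,
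\[
\|\bz(e)+\cL G\|_{-1,\lambda}\le C\sqrt{g(\lambda)}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the action of the generator.} When a particle moves from $x$ to $y$, $G$ changes by $\phi(y)-\phi(x)$. When the tagged particle jumps to an empty site $y$, it changes by
\begin{equation}\label{tagjump}
\Delta_y(\zeta)=\sum_{x\ne0}[\phi(x-y)-\phi(x)]\zeta(x).
\end{equation}
Hence
\[
\cL G=\sum_{(x,y)\in\Lambda}K(x,y)\,\zeta(x)(1-\zeta(y)),
\]
where, for all $x,y\in\Z^d$,
\[
K(x,y)=p(y-x)[\phi(y)-\phi(x)]+p(y)[\phi(x-y)-\phi(x)].
\]
Since $\sum_{x,y}|K(x,y)|\le4\sum_x|\phi(x)|$, approximating $\phi$ by finitely supported functions justifies this formula and proves the first assertions.

Take $F$ with $\|F\|_{1,\lambda}\le1$, and let $u,v$ be as in Lemma \ref{ext}. Then $\cE_\lambda(u)+\cE_\lambda(v)\le C$. Expanding $\zeta(x)(1-\zeta(y))$ gives
\[
\la F,\cL G\ra_\nu=\sum_{(x,y)\in\Lambda}K(x,y)U(x,y),
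\]
where
\[
U(x,y)=\rho(1-\rho)\la F,1\ra_\nu+(1-\rho)u(x)-\rho u(y)-v(x,y)
\]
is defined and bounded on all of $(\Z^d)^2$. We must show that this sum equals $-u(0)+O(g(\lambda)^{1/2})$.

\emph{Step 2: the pairs outside $\Lambda$.} We have $K(0,0)=0$ and, for $z\ne0$,
\begin{gather*}
K(0,z)=p(z)[\phi(z)-\phi(0)]+p(z)[\phi(-z)-\phi(0)],\\
K(z,z)=-p(z)[\phi(z)-\phi(0)],\qquad K(-z,0)=-p(z)[\phi(-z)-\phi(0)].
\end{gather*}
The sum of $KU$ over the complement of $\Lambda$ is therefore
\begin{multline*}
\sum_zp(z)[\phi(z)-\phi(0)]\,[U(0,z)-U(z,z)]\\
+\sum_zp(z)[\phi(-z)-\phi(0)]\,\big[U(0,z)-U(0,0)+U(0,0)-U(-z,0)\big].
\end{multline*}
Each difference of $U$ here moves one variable by $z$. By the Cauchy--Schwarz inequality and $p\le2s$, the total is at most
\[
C\cE(\phi)^{1/2}(\cE(u)+\cE(v))^{1/2}\le Cg(\lambda)^{1/2}
\]
in absolute value. So we may sum $KU$ over all of $(\Z^d)^2$.

\emph{Step 3: the constant and linear terms.} We have
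\[
\sum_yK(x,y)=(P+P^*)\phi(x),\qquad \sum_xK(x,y)=-P^*\phi(y).
\]
The total mass of $K$ is zero, so the constant in $U$ contributes nothing. The linear terms give
\[
(1-\rho)\la u,(P+P^*)\phi\ra+\rho\la u,P^*\phi\ra=\la u,Q\phi\ra=\lambda\la u,\phi\ra-u(0).
\]
By \eqref{energy}, $\lambda|\la u,\phi\ra|\le Cg(\lambda)^{1/2}$.

\emph{Step 4: the quadratic terms.} It remains to bound
\[
\sum_{x,y}K(x,y)v(x,y)=\sum_{x,z}p(z)\,\partial_z\phi(x)\,v(x,x+z)+\sum_{x,z}p(z)\,\partial_{-z}\phi(x)\,v(x,z).
\]
Put $v_1(x)=v(x,x)$ and $v_0(x)=v(x,0)$. Replace $v(x,x+z)$ by $v_1(x)$ in the first sum, and $v(x,z)$ by $v_0(x)$ in the second. By the Cauchy--Schwarz inequality, each replacement costs at most $C\cE(\phi)^{1/2}\cE(v)^{1/2}$. We are left with
\[
\la P\phi,v_1\ra+\la P^*\phi,v_0\ra=\la P\phi,v_1-v_0\ra+2\la S\phi,v_0\ra.
\]
By \eqref{Q}, $\rho P\phi=2S\phi-\lambda\phi+\delta_0$. Since $v_1(0)=v_0(0)$, the term $\delta_0$ contributes nothing. This is the cancellation between the two kinds of jumps. The last display thus equals
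\begin{equation}\label{left}
\rho^{-1}\la2S\phi-\lambda\phi,\,v_1-v_0\ra+2\la S\phi,v_0\ra.
\end{equation}
Clearly $\cE_\lambda(v_0)\le\cE_\lambda(v)$. Passing from $(x,x)$ to $(x+z,x+z)$ through $(x,x+z)$ shows that $\cE_\lambda(v_1)\le2\cE_\lambda(v)$. Hence \eqref{left} is bounded in absolute value by
\[
C\cE_\lambda(\phi)^{1/2}\cE_\lambda(v)^{1/2}\le Cg(\lambda)^{1/2}.
\]
Since $u(0)=\la F,\bz(e)\ra_\nu$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{occ}}
Let $\lambda=1/t$, and let $M$ be the Dynkin martingale of $G$. Then
\[
\Gamma_t=G(\zeta_0)-G(\zeta_t)+M_t+\int_0^t(\bz(e)+\cL G)(\zeta_r)\,dr.
\]
We claim that each term has $L^k$ norm at most $C\sqrt{tg(\lambda)}$. For the integral this follows from Lemma \ref{poly} and Proposition \ref{key}. For $G$, use \eqref{hyper} and the bound $\|\phi\|^2\le tg(\lambda)$ from \eqref{energy}.

For $M$, note that $\partial_{-y}\phi$ sums to zero over $\Z^d$. So \eqref{tagjump} can be written as
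\[
\Delta_y=\sum_{x\ne0}\partial_{-y}\phi(x)\bz(x)-\rho\,\partial_{-y}\phi(0),
\]
and $\|\Delta_y\|_k\le C\|\partial_y\phi\|$ by \eqref{hyper}. An exchange contributes $\phi(y)-\phi(x)$. The sum in Lemma \ref{mart} is thus at most $C\cE(\phi)$, and the supremum there is at most $C\|\phi\|$. The lemma applies with $B=Cg(\lambda)^{1/2}$, which proves the claim.

Since $g(1/r)\le g(1/t)$ for $r\le t$, the bound \eqref{occupper} follows from \eqref{chain} for $k>2$, and then for $k=2$.

We turn to \eqref{occlap}. Put $f=\bz(e)$, $H=(\lambda-\cL)^{-1}f$ and $\beta=\la f,H\ra_\nu$. By stationarity, the integral in \eqref{occlap} equals $2\lambda^{-2}\beta$. By \eqref{dirichlet}, $\|H\|_{1,\lambda}^2\le\beta$.

Let $\phi^*$ and $G^*$ be built from $p^*$. This replaces $W$ by $-W$ and leaves $g$ unchanged. Proposition \ref{key} and \eqref{energy} show that $R=f-(\lambda-\cL^*)G^*$ satisfies $\|R\|_{-1,\lambda}\le Cg(\lambda)^{1/2}$. Moreover,
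\[
\rho(1-\rho)\phi^*(e)=\la f,G^*\ra_\nu=\la H,(\lambda-\cL^*)G^*\ra_\nu=\beta-\la H,R\ra_\nu.
\]
Therefore
\[
|\beta-\rho(1-\rho)\phi^*(e)|\le C\sqrt{\beta g(\lambda)}.
\]
The walk $W$ is irreducible, because $q$ has the same support as $s$. The strong Markov property at the hitting time of the origin gives $cg(\lambda)\le\phi^*(e)\le g(\lambda)$ for $\lambda\le1$. It follows that $\beta/g(\lambda)$ is bounded above and below, which is \eqref{occlap}. The last assertion holds because $W$ is transient exactly when $g$ is bounded. \qed

\section{Proof of results: Scaling limits}\label{limsec}

\subsection{Averaging the jump rates}
For a $d'\times d$ matrix $A$, define
\begin{gather*}
\mu(A)=\sum_zp(z)(1\wedge|Az|),\qquad \sigma(A)^2=\sum_zp(z)(1\wedge|Az|^2),\\
m(A)=\sum_{|Az|\le1}p(z)Az.
\end{gather*}
Then $\sigma^2\le\mu\le\sigma$ and $|m|\le\mu$. Call $\Phi:\R^{d'}\to\mathbb C$ \emph{$B$-regular} if, for some $w\in\mathbb C^{d'}$ with $|w|\le B$,
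\[
|\Phi(x)-(w\cdot x)\mathbf 1_{|x|\le1}|\le B(1\wedge|x|^2)\qquad\text{for all }x.
\]
Put
\[
I_t(\Phi,A)=\int_0^t\sum_zp(z)\Phi(Az)\bz_r(z)\,dr.
\]

\begin{proposition}\label{avg}
If $\Phi$ is $B$-regular, then for all $k\ge2$, $t>0$ and $A$,
\[
\Big\|\sup_{r\le t}|I_r(\Phi,A)|\Big\|_k^2\le CB^2\,t\,\mu(A)\sigma(A)\,\big(1+t\sigma(A)^2\big).
\]
\end{proposition}

\begin{proof}
We may assume that $\Phi$ is real, $B=1$ and $A\ne0$. Write $f(z)=\Phi(Az)$, so that $|f(z)|\le2(1\wedge|Az|)$. Split the integrand as $V+\bar f\,\bz(e)$, where
\[
V=\sum_zp(z)f(z)[\bz(z)-\bz(e)],\qquad\bar f=\sum_zp(z)f(z).
\]

Let $F\in L^2(\nu)$, and let $u$ be as in Lemma \ref{ext}. Then $\la F,V\ra_\nu=\sum_zp(z)f(z)[u(z)-u(0)]$. For an integer $N\ge1$, we spread the edge $\{0,z\}$ over $N$ parallel edges:
\[
u(z)-u(0)=\frac1N\sum_{j=0}^{N-1}\Big\{\partial_zu(je)+[u(z)-u(z+je)]+[u(je)-u(0)]\Big\}.
\]
By the Cauchy--Schwarz inequality in $(z,j)$, the first terms contribute at most $C\sigma N^{-1/2}\cE(u)^{1/2}$. Since $e$ is a finite sum of points in the support of $s$, we have $\|\partial_eu\|^2\le C\cE(u)$. Each square bracket is therefore at most $C(N\cE(u))^{1/2}$ in absolute value. Hence
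\[
|\la F,V\ra_\nu|\le C(\sigma N^{-1/2}+\mu N^{1/2})\,\cD(F)^{1/2}.
\]
Taking $N=\lceil\sigma/\mu\rceil$ gives $\|V\|_{-1,\lambda}^2\le C\mu\sigma$ for all $\lambda$. Lemma \ref{poly} now yields the required bound for $V$.

For the other term, \eqref{occupper} gives the bound $Ct\bar f^{\,2}g(1/t)$. We have $|\bar f|\le|m|+\sigma^2$. By Lemma \ref{green} in the appendix,
\[
|m|^2g(1/t)\le C\mu\sigma(1+t\sigma^2),\qquad
\sigma^4g(1/t)\le C\mu\sigma\cdot\sigma\sqrt t\le C\mu\sigma(1+t\sigma^2).\qedhere
\]
\end{proof}

\begin{remark}\label{finvar}
Suppose $p$ has finite variance. Apply Proposition \ref{avg} with $A=\varepsilon I$ and $\Phi(x)=x_i\mathbf 1_{|x|\le1}$, divide by $\varepsilon^2$, and let $\varepsilon\to0$. The supremum up to time $t$ of the last term in \eqref{decomp} then has second moment at most $Ct$. The same holds for $M$ by Doob's inequality.
\end{remark}

Consider now sequences $(t_n,A_n)$ such that
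\begin{equation}\label{N}
\sqrt{t_n}\,\|A_n\|\to0\qquad\text{and}\qquad\sup_n\,t_n\sigma(A_n)^2<\infty.
\end{equation}
For any $R>0$, splitting the sum defining $\mu$ at $|z|=R$ gives
\begin{equation}\label{musmall}
\sqrt t\,\mu(A)\le R\sqrt t\,\|A\|+\Big(t\sigma(A)^2\sum_{|z|>R}p(z)\Big)^{1/2}.
\end{equation}
So \eqref{N} implies $\sqrt{t_n}\,\mu(A_n)\to0$. By Proposition \ref{avg}, for all $T,B<\infty$ and uniformly over $B$-regular $\Phi$,
\begin{equation}\label{vanish}
\Big\|\sup_{r\le Tt_n}|I_r(\Phi,A_n)|\Big\|_2\to0.
\end{equation}

\subsection{Characteristic functions}
For $\xi\in\R^{d'}$, let $\psi_A(\xi)=\sum_zp(z)(1-e^{i\xi\cdot Az})$. Then $Ee^{i\xi\cdot AY_t}=e^{-t(1-\rho)\psi_A(\xi)}$.

\begin{lemma}\label{char}
Assume \eqref{N}, and let $(\xi_n)$ be bounded. Then
\[
\int\Big|\E_\zeta e^{i\xi_n\cdot A_nX_{t_n}}-e^{-t_n(1-\rho)\psi_{A_n}(\xi_n)}\Big|\,\nu(d\zeta)\to0.
\]
\end{lemma}

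\begin{proof}
We drop the index $n$. The function $\Phi(x)=1-e^{i\xi\cdot x}$ is $B$-regular with $B$ independent of $n$. By the form of the jump intensities,
\[
\mathcal M_t=\exp\Big\{i\xi\cdot AX_t+\int_0^t\sum_zp(z)\Phi(Az)(1-\zeta_r(z))\,dr\Big\}
\]
is a martingale of mean one under every $\PP_\zeta$. With $I=I_t(\Phi,A)$, we have
\[
e^{i\xi\cdot AX_t}=e^{-t(1-\rho)\psi_A(\xi)}\,\mathcal M_t\,e^{I}.
\]
The difference in the lemma is thus at most $\E_\zeta|\mathcal M_t(e^I-1)|$ in absolute value. Both $\log|\mathcal M_t|$ and $|\mathrm{Re}\,I|$ are at most $t\,\mathrm{Re}\,\psi_A(\xi)$, which is bounded in $n$ by \eqref{N}. So the integral is bounded by a constant times $\E|I|$, and this tends to zero by \eqref{vanish}.
\end{proof}

\begin{lemma}\label{nec}
In the setting of Theorem \ref{main}, suppose that one of the sequences $A_nX_{t_n}-b_n$ and $A_nY_{t_n}-b_n$ is tight. Then \eqref{N} holds.
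\end{lemma}

\begin{proof}
We write the proof for $X$. For $Y$ it is the same, with the exact formula in place of Lemma \ref{char}.

Suppose first that $\sqrt{t_n}\|A_n\|\to0$. By tightness there is $\delta>0$ such that
\[
|\E e^{i\xi\cdot A_nX_{t_n}}|\ge1/2\qquad\text{for all $n$ and all }|\xi|\le\delta.
\]
The average of $1-\cos(\xi\cdot x)$ over $|\xi|\le\delta$ is at least $c_\delta(1\wedge|x|^2)$, with $c_\delta>0$. So there are $\xi_n$ with $|\xi_n|\le\delta$ and $\mathrm{Re}\,\psi_{A_n}(\xi_n)\ge c_\delta\sigma(A_n)^2$. Choose $L$ with $e^{-(1-\rho)c_\delta L}\le1/4$.

Assume that $t_n\sigma(A_n)^2>L$ along a subsequence, and put $t_n'=L/\sigma(A_n)^2<t_n$. Then $(t_n',A_n)$ satisfies \eqref{N}. The Markov property at time $t_n-t_n'$, stationarity and Lemma \ref{char} give
\[
|\E e^{i\xi_n\cdot A_nX_{t_n}}|\le\int|\E_\zeta e^{i\xi_n\cdot A_nX_{t_n'}}|\,\nu(d\zeta)\le\tfrac14+o(1).
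\]
This is a contradiction, so \eqref{N} holds.

It remains to show that $\sqrt{t_n}\|A_n\|\to0$ under the other hypotheses of Theorem \ref{main}. If not, then along a subsequence $\sqrt{t_n}\|A_n\|$ is bounded below and $B_n=A_n/\|A_n\|$ converges to some $B_\infty\ne0$. The hypotheses give $\sum_zp(z)|B_\infty z|^2=\infty$. By Fatou's lemma,
\[
\Sigma_n:=\sum_zp(z)\min(t_n,|B_nz|^2)\to\infty.
\]
Let $A_n'=\Sigma_n^{-1/4}t_n^{-1/2}B_n$. This is a bounded scalar multiple of $A_n$, so $A_n'X_{t_n}$ is tight after centering. Also $\sqrt{t_n}\|A_n'\|\to0$. But $t_n\sigma(A_n')^2\ge\Sigma_n^{1/2}$ for large $n$, which contradicts the first part.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If (i) or (ii) holds, then \eqref{N} holds by Lemma \ref{nec}. By Lemma \ref{char}, the characteristic functions of $A_nX_{t_n}-b_n$ and $A_nY_{t_n}-b_n$ then differ by $o(1)$ at each point. So (i) and (ii) are equivalent. Statement (iii) implies (ii), since a L\'evy process has no fixed discontinuity.

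Assume (i). Then $\pi$ is infinitely divisible, as a limit of such laws. Let $h$ be a continuous truncation function on $\R^{d'}$, that is, $h$ has compact support and $h(x)=x$ near $0$. Let $(b,\tilde c,\Pi)$ be the drift, the modified second characteristic and the L\'evy measure of $\pi$ relative to $h$. Fix a countable convergence-determining class $\mathcal C$ of bounded continuous functions vanishing near $0$, as in \cite[VII.2.7]{JS}.

Let $Z^n$ be a sequence of semimartingales starting at $0$. Write $B^n$ and $\tilde C^n$ for their first and modified second characteristics, and $\Pi^n_\tau(f)$ for the compensator of $\sum_{\tau'\le\tau}f(\Delta Z^n_{\tau'})$. By \cite[Theorem VIII.2.17]{JS}, $Z^n$ converges in law to the L\'evy process of $\pi$ if, in probability, for all $T>0$ and $f\in\mathcal C$,
\begin{equation}\label{JS}
\sup_{\tau\le T}|B^n_\tau-b\tau|\to0,\qquad\tilde C^n_T\to\tilde c\,T,\qquad\Pi^n_T(f)\to\Pi(f)\,T.
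\end{equation}
For the L\'evy processes $A_nY_{t_n\tau}-b_n\tau$, the characteristics are deterministic and linear in $\tau$. For them, \eqref{JS} follows from (i) and the convergence criterion for infinitely divisible laws \cite[Theorem VII.2.9]{JS}.

Now take $Z^n_\tau=A_nX_{t_n\tau}-b_n\tau$. Apart from the term $-b_n\tau$ in $B^n$, each component of its characteristics has the form
\[
\int_0^{t_n\tau}\sum_zp(z)\Phi(A_nz)(1-\zeta_r(z))\,dr,
\]
where $\Phi$ is one of $h_i$, $h_ih_j$ or $f\in\mathcal C$. The corresponding component for $Y$ has $1-\rho$ in place of $1-\zeta_r(z)$. The difference is $-I_{t_n\tau}(\Phi,A_n)$. Each of these functions $\Phi$ is $B$-regular for some $B$. So \eqref{vanish} shows that $Z^n$ satisfies \eqref{JS}, and (iii) follows. \qed

\subsection{Proof of Theorem \ref{quenched} and Corollary \ref{zhao}}
Let $A(t)=a(t)^{-1}I$. In this proof, constants may also depend on $a(\cdot)$, $T$ and $\Phi$. When $\alpha<2$, regular variation implies $a(t)\ge t^{1/2}(\log t)^\delta$ for large $t$. So this bound holds in all cases.

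By the first part of the proof of Lemma \ref{nec}, $t\sigma(A(t))^2$ is bounded as $t\to\infty$. In particular $\sum_{|z|>a(t)}p(z)\le C/t$, and regular variation gives $\sum_{|z|>R}p(z)\le CR^{-\alpha/2}$. Taking $R=(\log t)^{\delta/2}$ in \eqref{musmall}, we obtain
\[
\sqrt t\,\mu(A(t))\le C(\log t)^{-\gamma}
\]
for some $\gamma>0$ and all large $t$.

Let $t_n=e^{\sqrt n}$. For each $T$, each $k\ge2$ and each $B$-regular $\Phi$, Proposition \ref{avg} gives
\[
\E\sup_{r\le Tt_n}|I_r(\Phi,A(t_n))|^k\le Cn^{-\gamma k/4}
\]
for large $n$. This is summable when $k>4/\gamma$, so the suprema tend to zero $\PP$-almost surely. The previous proof involves only countably many $\Phi$, and integer $T$ suffice. Hence, for $\nu$-almost every $\zeta$, all these suprema tend to zero $\PP_\zeta$-almost surely. The characteristics are given by the same formulas under $\PP_\zeta$. So \eqref{JS} holds under $\PP_\zeta$, and $Z^{t_n}$ has the asserted limit.

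For $t_n\le t<t_{n+1}$, write
\[
Z^t_\tau=\frac{a(t_n)}{a(t)}\,Z^{t_n}_{\tau t/t_n}+\kappa(t)\tau,\qquad
\kappa(t)=\frac{t\,b(t_n)/t_n-b(t)}{a(t)}.
\]
As $t\to\infty$, we have $t/t_n\to1$, and $a(t_n)/a(t)\to1$ by regular variation. The same identity holds with $Y$ in place of $X$. In that case, at $\tau=1$, both the left side and the first term on the right converge in law to $\pi$. This forces $\kappa(t)\to0$. Thus $Z^t$ has the same limit as $Z^{t_n}$ under $\PP_\zeta$, which proves Theorem \ref{quenched}.

In Corollary \ref{zhao}, the stated limits hold for $Y$ by the classical theory of domains of attraction \cite[Ch.~XVII]{F}. For $\alpha=2$ and $a(t)=\sqrt{t\log t}$, the variance comes from
\[
\sum_{|z|\le a(t)}z^2p(z)\sim\tfrac12(c_++c_-)\log t.
\]
Theorem \ref{quenched} applies, with $\delta=1/2$ when $\alpha=2$. Integrating over $\zeta$ gives the limits under $\PP$. \qed

\appendix

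\section{A random walk estimate}\label{app}

\begin{lemma}\label{green}
For all $t>0$ and all matrices $A$,
\[
g(1/t)\le C\sqrt t,\qquad|m(A)|\,g(1/t)\le C\sigma(A)\big(1+t\sigma(A)^2\big).
\]
\end{lemma}

\begin{proof}
Fix $w$ with $q(w)>0$. The number of jumps of $W$ equal to $w$ is a Poisson process independent of the other jumps. Hence
\begin{equation}\label{conc}
\sup_xP(W_r=x)\le Cr^{-1/2},
\end{equation}
which gives the first bound.

For the second, assume $m=m(A)\ne0$ and write $\sigma=\sigma(A)$. Call a jump $z$ large if $|Az|>1$. Let $T$ be the time of the first large jump. It is exponential with some rate $\kappa\le2\sigma^2$, and is infinite if $\kappa=0$. Let $W'$ be the sum of the remaining jumps. By \eqref{qrates}, $AW'_r$ has mean $-\rho mr$, and
\[
E|AW'_r+\rho mr|^2\le2\sigma^2r.
\]

On the event $\{W_r=0,\ T>r\}$, the increments of $AW'$ over $[0,r/2]$ and $[r/2,r]$ sum to zero. So one of them differs from its mean by at least $\rho|m|r/2$. By Chebyshev's inequality, this has probability at most $C\sigma^2/(|m|^2r)$ for each half. Given the path increments on that half, the increment of $W$ over the other half must take a prescribed value. With $r_0=\sigma^2/|m|^2$, the bound \eqref{conc} therefore gives
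\[
P(W_r=0,\ T>r)\le Cr^{-1/2}\min(1,r_0/r).
\]
The integral of the right side over $(0,\infty)$ is at most $C\sqrt{r_0}=C\sigma/|m|$.

Finally, let $\lambda=1/t$. The Green function $\phi$ is largest at the origin, so the strong Markov property at $T$ yields
\[
g(\lambda)\le\frac{C\sigma}{|m|}+\frac{\kappa}{\kappa+\lambda}\,g(\lambda).
\]
Thus $g(\lambda)\le C(1+\kappa t)\sigma/|m|$, as required.
\end{proof}

\end{document}
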